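\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\lm}{\operatorname{lm}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\lcm}{\operatorname{lcm}}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-Elementary Lower Bounds for Buchberger's Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13P10; Secondary 68W30, 68Q25, 16S32}
\keywords{Gr\"obner bases, Buchberger's algorithm, selection strategies, lower bounds}

\begin{abstract}
We show that Buchberger's algorithm does not run in elementary time, although reduced Gr\"obner bases have at most doubly-exponential degree. With the normal selection strategy and a block ordering, there are inputs of degree $5$ in $N$ variables on which the number of steps is a tower of exponentials of height about $N/5$. This holds over every field, and is unaffected by Buchberger's criteria, by the choice of reducers, and by interreduction. With a depth-first selection strategy the number of steps has no primitive recursive bound, for any monomial ordering and even for homogeneous input. Both results carry over to Weyl algebras.
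\end{abstract}

\maketitle

\section*{Introduction}

Buchberger's algorithm \cite{B65} has been the basic tool of computational commutative algebra for sixty years. Kandri-Rody and Weispfenning \cite{KRW} extended it to algebras of solvable type, which include Weyl algebras. The size of its {\it result}\/ is well understood. An ideal generated in degree at most $d$ in $N$ variables has a Gr\"obner basis of degree at most
$$D(N,d):=2\left(\frac{d^2}{2}+d\right)^{2^{N-1}}.$$
This is due to Dub\'e \cite{Dube} for polynomial rings (see also \cite{MoMo}), and to Aschenbrenner and Leykin \cite{AL} for quadric algebras of solvable type. Doubly-exponential degrees do occur \cite{MM82,Huynh}, and reduced Gr\"obner bases over $\Q$ can be computed in exponential space by linear algebra \cite{KM}.

Much less is known about the algorithm itself. Its worst-case complexity is among the motivations given in \cite{AL} for studying degree bounds, and the doubly-exponential estimates are often quoted as if they applied to it. They do apply to the number of steps if the monomial ordering is degree-compatible and the pair with the smallest least common multiple is always treated first (Proposition~\ref{graded}). This selection rule is Buchberger's {\it normal strategy}\/ \cite{B79,B85}. In general, however, a bound on the result says nothing about the polynomials met on the way. Two and three variables were studied in \cite{B83,Winkler}. For arbitrary $N$ and arbitrary orderings, the upper bounds known to us come from quantitative forms of Dickson's Lemma, and grow like Ackermann's function \cite{DMY,FFSS}. Moreno Soc\'ias \cite{Moreno} constructed ascending chains of ideals of such length, but those chains are not produced by running the algorithm. It has long been known from experiments that the normal strategy can behave badly for orderings that are not degree-compatible \cite{GMNRT}. Yet we know of no earlier lower bound beyond the doubly-exponential ones imposed by the size of the result.

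Here we show that the algorithm is far more expensive than the problem it solves. Let $K$ be any field, and put $\exp_0(n):=n$ and $\exp_{k+1}(n):=2^{\exp_k(n)}$. Precise definitions of the other terms are given in Sections~\ref{S1} and~\ref{S2}. Our main result is:

\begin{theorem}\label{main}
Let $k\geq1$, $d\geq5$ and $N=5k+2$. There are a block ordering and a list of $O(N^2)$ polynomials in $N$ variables over $K$, of degree at most $d$, with the following property. Every run of Buchberger's algorithm on this list with the normal strategy appends more than
$$\exp_{k-1}(d-3)$$
polynomials to it, and one of them has degree greater than $\exp_k(d-3)$.

This remains true if one uses Buchberger's criteria, reduces only leading terms, or keeps the list interreduced.
\end{theorem}

The input polynomials have at most three terms, with coefficients $\pm1$. The ordering differs from the lexicographic one only in that certain triples of variables are compared by degree first. No adversary is involved: at each step which matters, both the pair selected and its remainder are forced.

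\begin{cor}\label{nonelementary}
The running time of Buchberger's algorithm with the normal strategy is not bounded by any elementary function of the size of the input.
\end{cor}

The effect is already visible in a fixed number of variables. For $N=12$ the algorithm takes exponentially many steps in $d$, whereas $D(12,d)$ is a polynomial in $d$.

The proof rests on the congruence
\begin{equation}\label{square}\tag{$\ast$}
x(\lambda u+v)(\lambda u-v)\equiv \lambda^2u-v \pmod{xu^2-u,\ xv^2-v}.
\end{equation}
It allows the algorithm to pass from $x^{n}(\lambda u-v)$ to $x^{n-1}(\lambda^2u-v)$. The new polynomial is smaller in the ordering, so the normal strategy continues with it, and postpones all the pairs which would reveal that the effort is wasted. If $\lambda$ is a variable $y$, then the exponent $n$ of $x$ is turned into the exponent $2^n$ of $y$. We then let $y$ take over the role of $x$. Repeated squaring also drives the examples of Mayr and Meyer \cite{MM82}, but there each squaring uses up new variables. Here the same variables are used again and again, which is possible because the algorithm sees only part of the ideal at any time. For a comparable phenomenon in Gaussian elimination over the integers see \cite{FH}.

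\medskip

Most descriptions of the algorithm leave the choice of the next pair open. In that generality the Ackermannian upper bounds turn out to be of the right kind. Define
$$A_1(n):=2n+1,\qquad A_{k+1}(n):=\underbrace{A_k(A_k(\cdots A_k}_{n\text{ times}}(1)\cdots)).$$
The function $k\mapsto A_k(3)$ eventually exceeds every primitive recursive function. The {\it depth-first strategy}\/ is the one obtained by keeping the untreated pairs on a stack.

\begin{theorem}\label{ackermann}
Let $k\geq1$ and $N=3k+3$, and fix any monomial ordering in $N$ variables. There is a list of $O(N^2)$ homogeneous monomials and binomials over $K$, of degree at most $5$, to which Buchberger's algorithm with the depth-first strategy appends at least $\frac12(A_k(3)-1)$ polynomials.
\end{theorem}

\begin{cor}\label{weyl}
The lower bounds in Theorems~\ref{main} and~\ref{ackermann} also hold for the computation of left Gr\"obner bases in the $N$-th Weyl algebra over $K$.
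\end{cor}

For degree-compatible orderings the normal strategy keeps the degrees under control. The congruence \eqref{square} shows that it does not control the coefficients:

\begin{prop}\label{swell}
Let $n\geq3$, and fix a degree-compatible ordering on $\Q[x,u,v]$ with $u>v$. On the input
$$x^2u^2-u,\qquad x^2v^2-v,\qquad u^2v-uv^2,\qquad x^{2n}(2u-v),$$
Buchberger's algorithm with the normal strategy produces a non-zero scalar multiple of $2^{2^n}u-v$. The reduced Gr\"obner basis of the input is $\{u,v\}$.
\end{prop}

Several questions remain open. For the normal strategy, we do not know where between a tower and Ackermann's function the worst case lies. Our proof of Theorem~\ref{main} needs the blocks of size three, and we do not know whether the normal strategy is elementary for the pure lexicographic ordering. Nor do our lower bounds cover the sugar strategy \cite{GMNRT}, or the version of the algorithm recalled in \cite{AL} which treats all pairs in rounds.

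\subsection{Organization of the paper}
Sections~\ref{S1} and~\ref{S2} fix notation for monomial orderings and for the algorithm. Section~\ref{S3} introduces the squaring step and proves Proposition~\ref{swell}. In Section~\ref{S4} we prove Theorem~\ref{main} and Corollary~\ref{nonelementary}, and in Section~\ref{S5} we prove Theorem~\ref{ackermann} and Corollary~\ref{weyl}. For comparison, Section~\ref{S6} records the upper bounds which follow from \cite{AL}.

\section{Monomials and Monomial Orderings}\label{S1}

Throughout, $K$ is a field and $R$ is a commutative polynomial ring over $K$ in $N$ variables, equipped with a monomial ordering $\leq$. The leading monomial and the leading coefficient of a non-zero $f\in R$ are denoted by $\lm(f)$ and $\lc(f)$.

\subsection{Block orderings}
A monomial ordering is {\bf degree-compatible} if a monomial of smaller total degree is always smaller. Suppose the variables are divided into a sequence of blocks, and a degree-compatible ordering is given on the monomials in each block. The associated {\bf block ordering} compares two monomials in the first block in which they differ. If all blocks have size one, this is the lexicographic ordering.

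\subsection{Rates of growth}
A function is {\bf elementarily bounded} if it is at most $\exp_k$ for some fixed $k$; every elementary function has this property. By induction on $k$, each $A_k$ is strictly increasing, $A_k(1)=3$, and $A_k(n)>n$ for $n\geq1$. Hence $A_{k+1}(3)=A_k(A_k(3))$. This gives $A_k(3)\geq k$ and then $A_{k+1}(3)\geq A_k(k)$. The function $k\mapsto A_k(k)$ is one of the usual forms of Ackermann's function.

\section{Preliminaries on Buchberger's Algorithm}\label{S2}

\subsection{Remainders and $S$-polynomials}
Let $G$ be a finite list of non-zero elements of $R$. A monomial is {\bf reducible} if it is divisible by $\lm(g)$ for some $g\in G$. A reduction step cancels a reducible term of a polynomial by subtracting a term multiple of such a $g$. A {\bf remainder} of $f$ is a polynomial without reducible terms which is obtained from $f$ by reduction steps. For non-zero $f,g\in R$ put
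$$L(f,g):=\lcm\big(\lm(f),\lm(g)\big),\qquad
S(f,g):=\frac{L(f,g)}{\lc(f)\lm(f)}\,f-\frac{L(f,g)}{\lc(g)\lm(g)}\,g.$$
All monomials which occur while $S(f,g)$ is being reduced are smaller than $L(f,g)$.

We use Buchberger's criterion in the following form \cite[Chapter~5]{BW}. The list $G$ is a Gr\"obner basis if every pair $f,g\in G$ admits a representation
\begin{equation}\label{rep}
S(f,g)=\sum_i q_ig_i\qquad\text{with $g_i\in G$ and $\lm(q_ig_i)<L(f,g)$ for all $i$.}
\end{equation}
Such a representation always exists if $\lm(f)$ and $\lm(g)$ are coprime.

\subsection{Runs and strategies}
A {\bf run} of Buchberger's algorithm starts with the input list $G$, all pairs of its elements being {\bf untreated}. In each step an untreated pair $(f,g)$ is selected and marked as treated, and a remainder $r$ of $S(f,g)$ is computed. If $r\neq0$, then $r$ is appended to $G$, and the pairs consisting of $r$ and an older element are untreated. In this case we call the step {\bf productive}. The run ends when no untreated pair is left. Multiplying elements of $G$ by non-zero scalars changes nothing, so we identify polynomials which differ by such a factor.

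A run follows the {\bf normal strategy} if the pair selected always has minimal $L(f,g)$, with respect to $\leq$, among the untreated pairs. Ties may be broken arbitrarily. A run follows the {\bf depth-first strategy} if, with $G=(g_1,g_2,\dots)$, it always selects the untreated pair $(g_a,g_b)$, $a<b$, with $b$ as large as possible and then $a$ as small as possible.

\subsection{Refinements}\label{refinements}
The last sentence of Theorem~\ref{main} refers to any combination of the following modifications; see \cite{B79,B85,GM}.
\begin{enumerate}
\item[(R1)] Pairs are discarded by Buchberger's criteria. These apply to $(f,g)$ only if $\lm(f)$ and $\lm(g)$ are coprime, or if $L(f,g)$ is divisible by the leading monomial of a third element of $G$.
\item[(R2)] Only leading terms are reduced, until the leading term is irreducible.
\item[(R3)] An element of $G$ is replaced by a remainder with respect to the other elements, or is dropped if its leading monomial is divisible by that of another element.
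\end{enumerate}

\subsection{Control variables}
Both of our constructions single out a set $E$ of {\bf control variables}. The total degree in these variables is called the $E$-degree. A pair $(f,g)$ is {\bf linear} if $L(f,g)$ has $E$-degree $1$.

\begin{lemma}\label{control}
Suppose that the input consists of all monomials of degree $2$ in $E$, together with polynomials all of whose terms have $E$-degree $1$. Then in every run only linear pairs are productive, and all terms of the appended polynomials have $E$-degree $1$.
\end{lemma}

\begin{proof}
Inductively, all elements of $G$ are homogeneous for the $E$-degree. So $S(f,g)$, and everything obtained from it by reduction, is homogeneous of the same $E$-degree as $L(f,g)$. Every monomial of $E$-degree at least $2$ is reducible. Thus if $(f,g)$ is not linear, the reduction can only end with $0$.
\end{proof}

\section{The Squaring Step}\label{S3}

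\subsection{Three binomials}
Let $u>v$ be variables, and let $\xi>t$ be monomials not involving $u$ and $v$. Put
\begin{equation}\label{UVW}
U:=\xi u^2-tu,\qquad V:=\xi v^2-tv,\qquad W:=u^2v-uv^2.
\end{equation}
In each case the first term is the leading one.

\begin{lemma}\label{three}
The polynomials $U$, $V$, $W$ form a Gr\"obner basis.
\end{lemma}

\begin{proof}
The identities
$$v^2U-u^2V=tW,\qquad vU-\xi W=uV,\qquad u^2V-\xi vW=uvV-tW$$
are representations \eqref{rep} of the three $S$-polynomials.
\end{proof}

\subsection{Proof of Proposition~\ref{swell}}
Take $\xi=x^2$ and $t=1$ in \eqref{UVW}, and put
$$f_j:=x^{2(n-j)}\big(2^{2^j}u-v\big)\qquad(0\leq j\leq n).$$
The input is $U,V,W,f_0$. The pairs among $U$, $V$, $W$ have $\deg L\leq6$, whereas $\deg f_0\geq7$. So these pairs are treated first, $f_0$ takes no part in the reductions, and the remainders are $0$ by Lemma~\ref{three}.

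Suppose that exactly $f_1,\dots,f_j$ have been appended, where $0\leq j<n$, and that no pair containing $f_j$ has been treated yet. Write $a:=n-j$ and $\lambda:=2^{2^j}$. The monomial $L(f_j,U)=x^{2a}u^2$ has degree $2a+2$. The monomials $L(f_j,V)$ and $L(f_j,W)$ have degree $2a+3$. For a pair containing some $f_l$ with $l<j$, the degree of $L$ is at least $\deg f_l\geq2a+3$. Hence $(f_j,U)$ is selected. Up to a scalar, its $S$-polynomial is
$$\lambda x^{2a-2}u-x^{2a}uv.$$
The monomial $x^{2a}uv$ can be reduced only by $f_j$, giving $\lambda^{-1}x^{2a}v^2$. This can be reduced only by $V$, giving $\lambda^{-1}x^{2a-2}v$. The monomials $x^{2a-2}u$ and $x^{2a-2}v$ are irreducible. So the remainder is $\lambda^{-1}f_{j+1}$. By induction the run reaches $f_n=2^{2^n}u-v$.

Finally, the ideal $I$ generated by the input contains $x^2f_1-f_0=2x^{2n}u$, and hence also $x^{2n}v$. Modulo $U$ we have $u\equiv x^{2n}u^{n+1}$, and modulo $V$ we have $v\equiv x^{2n}v^{n+1}$. Thus $I=(u,v)$. \qed

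\section{Proof of Theorem~\ref{main}}\label{S4}

We now replace the scalar $\lambda$ by a variable and connect $k$ copies of the squaring step in series. Fix $k\geq1$ and $d\geq5$.

\subsection{The input}
The $5k+2$ variables are arranged in the following sequence of blocks:
$$(e_1),\dots,(e_k),\ (x_1),\ (u_1,v_1,w_1),\ \dots,\ (x_k),\ (u_k,v_k,w_k),\ (x_{k+1}),\ (t).$$
On each triple we take any degree-compatible ordering with $u_i>v_i>w_i$, and $\leq$ is the resulting block ordering. The control variables are $E=\{e_1,\dots,e_k\}$. If the leading monomial of a polynomial has $E$-degree $1$, we call the control variable occurring in it the {\bf position} of the polynomial. The two members of a linear pair have the same position.

Let $U_i$, $V_i$, $W_i$ be given by \eqref{UVW} with $(\xi,u,v)=(x_i,u_i,v_i)$, and put
\begin{align*}
\Gamma_i&:=\{U_i,V_i,W_i\}\cup\{x_l-t,\ u_l-1,\ v_l:\ l<i\} && (1\leq i\leq k),\\
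H_i&:=x_{i+1}u_i-v_i && (1\leq i\leq k),\\
T_i&:=w_i^2e_i-H_{i+1}e_{i+1} && (1\leq i<k).
\end{align*}
Let $F$ consist of the polynomials $\gamma e_i$ with $\gamma\in\Gamma_i$, the polynomials $T_i$, and all monomials $e_ie_j$. Its elements have degree at most $4$. The input is
$$F\ \text{ together with }\ x_1^{d-3}H_1e_1.$$
It consists of $O(k^2)$ polynomials of degree at most $d$, and Lemma~\ref{control} applies to it.

\begin{lemma}\label{FGB}
The set $F$ is a Gr\"obner basis.
\end{lemma}

\begin{proof}
Each $\Gamma_i$ is a Gr\"obner basis, by Lemma~\ref{three} and because its remaining pairs have coprime leading monomials. The polynomials $U_i$, $V_i$, $W_i$ vanish under the substitution $(x_i,u_i,v_i)\mapsto(t,1,0)$. Hence $\Gamma_i$ lies in the ideal generated by $\Gamma_{i+1}$.

We verify \eqref{rep} for each pair in $F$. If the pair is not linear, then every term of its $S$-polynomial is a multiple of some $e_ie_j$. For two elements of $\Gamma_ie_i$, multiply a representation with respect to $\Gamma_i$ by $e_i$. There remain the pairs $(\gamma e_i,T_i)$ with $\gamma\in\Gamma_i$. Write $\gamma=\mu+\gamma'$ with $\mu=\lm(\gamma)$. Since $\mu$ does not involve $w_i$,
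$$S(\gamma e_i,T_i)=w_i^2\gamma e_i-\mu T_i=\gamma'T_i+\gamma H_{i+1}e_{i+1}.$$
The first summand is zero or has leading monomial below $\mu w_i^2e_i$. The second is a combination of elements of $\Gamma_{i+1}e_{i+1}$ with coefficients free of control variables. All monomials in such a combination are below $\mu w_i^2e_i$, because $e_i$ precedes $e_{i+1}$.
\end{proof}

\subsection{The polynomials produced by the run}
Put
$$n_i:=\exp_{i-1}(d-3),\qquad m_i:=n_1+\cdots+n_{i-1}\qquad(1\leq i\leq k+1),$$
so that $n_i\geq2$ and $n_{i+1}=2^{n_i}$. For $1\leq i\leq k$ define
\begin{align*}
f_{i,j}&:=x_i^{n_i-j}\,t^{m_i+j}\,\big(x_{i+1}^{2^j}u_i-v_i\big)\,e_i && (0\leq j\leq n_i),\\
g_{i,j}&:=x_i^{n_i-j-1}\,t^{m_i+j}\,\big(x_iu_iv_i-t\,x_{i+1}^{2^j}u_i\big)\,e_i && (0\leq j<n_i).
\end{align*}
In both cases the first term is the leading one. Note that $f_{1,0}$ is the input polynomial outside $F$.

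\begin{prop}\label{run}
In every run with the normal strategy, the sequence of appended polynomials begins with
\begin{multline*}
g_{1,0},\ f_{1,1},\ g_{1,1},\ \dots,\ f_{1,n_1},\quad f_{2,0},\ g_{2,0},\ f_{2,1},\ \dots,\ f_{2,n_2},\quad\dots,\\
f_{k,0},\ g_{k,0},\ f_{k,1},\ \dots,\ f_{k,n_k}.
\end{multline*}
\end{prop}

\begin{proof}
By Lemma~\ref{control} we may disregard all pairs which are not linear.

If $(f,g)$ is a linear pair within $F$, then $L(f,g)$ either involves some $e_i$ with $i\geq2$, or involves $e_1$ and has degree at most $1$ in $x_1$. Since $n_1\geq2$, we get $L(f,g)<\lm(f_{1,0})$. So all these pairs are treated before any pair containing $f_{1,0}$, and $f_{1,0}$ takes no part in their reduction. By Lemma~\ref{FGB} they are not productive.

From here on we argue by induction. Suppose that $G$ consists of the input and an initial part of the displayed sequence, that its newest element is $f_{i,j}$ or $g_{i,j}$, and that no linear pair containing this element has been treated. We drop the index $i$, and write $y$ for $x_{i+1}$. Thus
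$$\lm(f_j)=x^{n-j}t^{m+j}y^{2^j}u\,e,\qquad \lm(g_j)=x^{n-j}t^{m+j}uv\,e.$$

Call a monomial {\it low}\/ if it is the product of $x^{n-j}e$ and a monomial in $u,v,w,y,t$. Every untreated linear pair contains an element outside $F$, so its position is $e_l$ with $l\leq i$. In each of the following cases its least common multiple exceeds all low monomials:
\begin{itemize}
\item the position is $e_l$ with $l<i$;
\item the pair contains $(x_l-t)e$, $(u_l-1)e$ or $v_le$ with $l<i$, since these variables precede $x$;
\item the pair contains $f_l$ or $g_l$ with $l<j$, since then the exponent of $x$ exceeds $n-j$;
\item $j=n$ and the pair contains $Ue$ or $Ve$, for the same reason.
\end{itemize}
All other untreated linear pairs have low least common multiples, and appear in the following table. It shows the factor of the least common multiple in the block $(u,v,w)$. Low monomials are compared by this factor first. The column $T$ is absent if $i=k$.
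$$\begin{array}{c|ccccc}
 & Ue & Ve & We & T & g_j\\ \hline
f_j & u^2 & uv^2 & u^2v & uw^2 & uv\\
g_j & u^2v & uv^2 & u^2v & uvw^2 &
\end{array}$$
The leading monomials in $F$ of position $e$ are $xu^2e$, $xv^2e$, $u^2ve$, $w^2e$ (if $i<k$), and the $x_le$, $u_le$, $v_le$ with $l<i$. We distinguish three cases.

\smallskip\noindent
{\it Case 1: the newest element is $f_j$, and $j<n$.} As $g_j$ is not yet present, the only entry of degree $2$ in the table belongs to $(f_j,Ue)$. So this pair is selected, and
$$S(f_j,Ue)=uf_j-x^{n-j-1}t^{m+j}y^{2^j}Ue=-g_j.$$
No term of $g_j$ is reducible by $F$. The monomial $\lm(f_j)$ does not divide the first term, which lacks $y$, nor the second, in which the exponent of $x$ is too small. The exponent of $x$ also rules out $f_l$ and $g_l$ for $l<j$. Hence $g_j$ is appended.

\smallskip\noindent
{\it Case 2: the newest element is $g_j$.} Now the only untreated pair with an entry of degree $2$ is $(f_j,g_j)$. So this pair is selected, and
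$$S(f_j,g_j)=vf_j-y^{2^j}g_j=-x^{n-j}t^{m+j}v^2e+x^{n-j-1}t^{m+j+1}y^{2^{j+1}}u\,e.$$
The second term is irreducible. The first term is the leading one, and it can be reduced only by $Ve$. This turns it into $-x^{n-j-1}t^{m+j+1}ve$, which is irreducible. Hence $f_{j+1}$ is appended.

\smallskip\noindent
{\it Case 3: the newest element is $f_n$, and $i<k$.} The pairs with low least common multiple are $(f_n,We)$ and $(f_n,T)$. Since $uw^2<u^2v$, the latter is selected. With $H':=H_{i+1}$ and $e':=e_{i+1}$,
$$S(f_n,T)=t^{m+n}\big({-w^2ve}+y^{2^n}uH'e'\big).$$
The leading term can be reduced only by $T$, which turns it into $-t^{m+n}vH'e'$. Among the elements of position $e'$, only $(u-1)e'$ and $ve'$ can reduce the terms that occur. They replace $u$ by $1$ and $v$ by $0$. In whatever order these steps are taken, the remainder is
$$t^{m+n}y^{2^n}H'e'=f_{i+1,0}.$$
This completes the induction.
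\end{proof}

The sequence in Proposition~\ref{run} has at least $2n_k$ members, and $\deg f_{k,n_k}>2^{n_k}=n_{k+1}$. This proves the first part of Theorem~\ref{main}.

\subsection{The refinements}
It remains to check that (R1)--(R3) do not change the sequence in Proposition~\ref{run}.

For (R1), consider the three pairs selected in Cases~1--3. Their least common multiples are
$$x^{n-j}t^{m+j}y^{2^j}u^2e,\qquad x^{n-j}t^{m+j}y^{2^j}uv\,e,\qquad t^{m+n}y^{2^n}uw^2e.$$
When the pair is selected, its least common multiple is divisible by the leading monomials of its two members and by no other leading monomial in $G$. Both members involve $e$, so their leading monomials are not coprime. Hence none of these pairs is discarded. Discarding other pairs does not affect the argument.

For (R2), the unproductive pairs still reduce to $0$, by Lemma~\ref{FGB} and the proof of Lemma~\ref{control}. In Cases~1 and~2 only leading terms were reduced. In Case~3, after the first step, every term involving $u$ or $v$ is reducible and is larger than every term involving neither. So reducing leading terms removes all of them.

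For (R3), we claim that no term of an element of $G$ is ever divisible by the leading monomial of another element. Then (R3) never applies. For the input this is seen by inspection. We showed above that each new element is irreducible by the older ones, so it remains to consider a new leading monomial and an older term involving $e$.

The monomial $\lm(g_j)$ is divisible by $xuv$, and no term in $F$ is. The monomial $\lm(f_j)$ is divisible by $yue$. The only term in $F$ with this property is $yue$ itself, which occurs in $T_{i-1}$, and $\lm(f_j)$ has larger degree. Among the older $f_l$ and $g_l$, the exponent of $t$ is too small except in the terms of $f_j$ and in the second term of $g_{j-1}$. None of these is divisible by $uv$, so $\lm(g_j)$ divides none of them. The second term of $g_{j-1}$ contains $y$ only to the power $2^{j-1}$, so $\lm(f_j)$ does not divide it. This proves the claim, and Theorem~\ref{main}. \qed

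\medskip

To obtain Corollary~\ref{nonelementary}, take $d=5$. The input, including the description of the ordering, then has size polynomial in $k$, while the number of steps exceeds $\exp_{k-1}(2)$. This is not elementarily bounded. \qed

\begin{remark}
The variable $t$ is needed only for (R3). It prevents new leading monomials from dividing old ones, which would force an early comparison of $g_j$ with $g_{j+1}$. The blocks of size three are needed to have $u^2<uv^2$ in Case~1. In the lexicographic ordering this inequality fails, and the pair $(f_j,Ve)$ would come before $(f_j,Ue)$.
\end{remark}

\section{The Depth-First Strategy}\label{S5}

We make the algorithm simulate a counter machine. The machine is a form of the well-known Petri net for Ackermann's function; see \cite{MM81}. A Petri net cannot test a counter for zero. Buchberger's algorithm can, because an attempt to decrease an empty counter will give a remainder equal to $0$.

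\subsection{A counter machine}
Fix $k\geq1$ and a monomial ordering in $3k+3$ variables. Call the two largest variables $w$ and $w'$, and the smallest one $h$. Name the others $c_1,\dots,c_k,y$ (the {\bf counters}) and $p_1,\dots,p_k,q_2,\dots,q_k$ (the control variables).

A {\bf configuration} is a monomial in the counters times one control variable. The exponent of a counter is called its value. The machine has the following instructions $\ell\to r$, where $2\leq i\leq k$:
\begin{align*}
&\text{tests:} && c_1p_1\to y^2p_1, && c_ip_i\to q_i, && yq_i\to c_{i-1}q_i;\\
&\text{jumps:} && q_i\to yp_{i-1}, && p_{i-1}\to p_i.
\end{align*}
Each control variable occurs on the left of exactly one test and of at most one jump. In a configuration $m$, the machine looks at the test $\ell\to r$ of the control variable of $m$. If $\ell$ divides $m$, it moves to $mr/\ell$. Otherwise it executes the jump of that control variable in the same way, and halts if there is none.

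\begin{lemma}\label{machine}
Suppose the machine is in a configuration with control variable $p_i$ in which $c_i$ has value $n\geq1$, the counters $c_1,\dots,c_{i-1}$ have value $0$, and $y$ has value $1$. Then it reaches a configuration with control variable $p_i$ in which $c_1,\dots,c_i$ have value $0$ and $y$ has value $A_i(n)$. On the way it uses only control variables of index at most $i$, and does not change $c_{i+1},\dots,c_k$. Moreover, in this stretch of the computation, including both ends:
\begin{enumerate}
\item no configuration divides a later one;
\item if a configuration $m$ has control variable $p_j$ with $j\geq2$, and $c_j$ has value $0$ in $m$, then $mq_j/p_j$ is divisible by an earlier configuration.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=1$ the first test is executed $n$ times, and the claims are clear.

Let $i\geq2$. The computation consists of $n$ rounds. Before each round the control variable is $p_i$, the counters $c_1,\dots,c_{i-1}$ are empty, and $y$ has some value $s\geq1$. The machine decreases $c_i$ and passes to $q_i$; we count the resulting configuration as the first one of the round. It then moves the value $s$ from $y$ to $c_{i-1}$, and jumps to $p_{i-1}$, setting $y$ to $1$. By induction it reaches a configuration with control variable $p_{i-1}$ in which $c_1,\dots,c_{i-1}$ are empty and $y$ has value $A_{i-1}(s)$. Then it jumps to $p_i$, which ends the round. After $n$ rounds $y$ has value $A_i(n)$.

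For (1), the value of $c_i$ is constant during a round and is smaller than at all times before that round. So it suffices to compare two configurations of the same round with the same control variable. For $q_i$, the value of $y$ decreases. The variable $p_i$ occurs only once in a round. For the other control variables, use the inductive hypothesis.

For (2), the case $j<i$ holds by induction. If $j=i$, then $m$ is the last configuration of the last round. The first configuration of that round differs from $mq_i/p_i$ only in the value of $y$, which is $s$ rather than $A_{i-1}(s)$. Since $s<A_{i-1}(s)$, it divides $mq_i/p_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{ackermann}}
The input list consists of the following, in this order:
\begin{itemize}
\item the binomials $w^3\ell-h^{5-\deg r}r$, for the tests $\ell\to r$;
\item the binomials $w'^3\ell-h^{4-\deg r}r$, for the jumps $\ell\to r$;
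\item all monomials of degree $2$ in the control variables;
\item the configuration $c_k^3yp_k$.
\end{itemize}
These polynomials are homogeneous of degree at most $5$. In each binomial the first term is the leading one. Indeed, $\deg r\leq3$, so both $w^3$ and $w'^3$ exceed $h^{3-\deg r}r$, while $\ell\geq h^{\deg\ell}$.

Let $m_0=c_k^3yp_k,\ m_1,\dots,m_M$ be the configurations of the machine up to its halt, as described by Lemma~\ref{machine} for $i=k$ and $n=3$. We claim that the first $M$ polynomials appended are the monomials $h^{a_j}m_j$ ($j=1,\dots,M$), for certain exponents $0=a_0<a_1<\cdots<a_M$.

Suppose that $h^{a_j}m_j$ has just become the last element of $G$, where $j<M$. The depth-first strategy pairs it with the older elements in order, until a step is productive. By Lemma~\ref{control}, we need only consider the test and the jump of its control variable, and the test comes first. Up to sign, the $S$-polynomial with the binomial of an instruction $\ell\to r$ is the monomial
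\begin{equation}\label{spoly}
h^{a}\,\frac{\lcm(m_j,\ell)}{\ell}\,r\qquad\text{for some $a>a_j$.}
\end{equation}
It involves neither $w$ nor $w'$, and has $E$-degree $1$. So its remainder is $0$ if it is divisible by one of $h^{a_0}m_0,\dots,h^{a_j}m_j$, and otherwise it is its own remainder.

If the machine executes this instruction in $m_j$, then \eqref{spoly} equals $h^am_{j+1}$. By Lemma~\ref{machine}(1) it is irreducible, so it is appended. The only other possibility is that the instruction is a test whose counter is empty. For the tests $c_1p_1\to y^2p_1$ and $yq_i\to c_{i-1}q_i$, the monomial \eqref{spoly} is then a multiple of $h^{a_j}m_j$. For the test $c_ip_i\to q_i$ it equals $h^am_jq_i/p_i$, which is reducible by Lemma~\ref{machine}(2). In both cases the step is not productive, and the algorithm proceeds to the jump, just as the machine does. This proves the claim.

The value of $y$ rises from $1$ to $A_k(3)$, and by at most $2$ in each move. Hence $M\geq\frac12(A_k(3)-1)$. \qed

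\subsection{Proof of Corollary~\ref{weyl}}
The $N$-th Weyl algebra is generated over $R$ by the partial derivatives $\partial_1,\dots,\partial_N$. It is of solvable type for every monomial ordering in its $2N$ generators, and every monomial ordering of $R$ extends to such an ordering. For elements of $R$, the left $S$-polynomials and left reduction steps of \cite{KRW} are the commutative ones, up to scalars. A run on an input from $R$ therefore stays in $R$, and is a run of the commutative algorithm. \qed

\section{Upper Bounds}\label{S6}

The two bounds in this section are not new; we include them to place the lower bounds in context. Let the input consist of $f_1,\dots,f_s\in R$, of degree at most $d\geq1$.

\subsection{Arbitrary runs}
Put $c:=4(N+1)N^{N/2}$. If all elements of $G$ have degree at most $\delta$, then their $S$-polynomials have degree at most $2\delta$. By \cite[Lemma~5.7]{AL}, every remainder of such an $S$-polynomial has degree at most $c\delta^2$. So the $j$-th polynomial appended has degree at most $(cd)^{2^j}$. Moreover, its leading monomial is not divisible by that of any earlier one.

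By \cite{FFSS}, the length of such a sequence is bounded by a function of $d$ at level $N+O(1)$ of the fast-growing hierarchy. Theorem~\ref{ackermann} shows that no bound which is primitive recursive in both $N$ and $d$ can replace this.

\subsection{Degree-compatible orderings}
The following statement explains why Theorem~\ref{main} needs an ordering which is not degree-compatible, and why Theorem~\ref{ackermann} does not hold for the normal strategy.

\begin{prop}\label{graded}
Suppose that $\leq$ is degree-compatible, and put $D:=D(N,d)$. In a run with the normal strategy, every appended polynomial has degree at most $D$. In particular, at most $\binom{D+N}{N}$ polynomials are appended.
\end{prop}

\begin{proof}
A pair with $\deg L\leq D$ has a remainder of degree at most $D$. So it suffices to show that $G$ is already a Gr\"obner basis when a pair with $\deg L>D$ is selected. At that moment every pair in $G$ with $\deg L\leq D$ has been treated, and hence has a representation \eqref{rep}.

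By \cite[Corollary~5.4]{AL}, the ideal has a Gr\"obner basis each of whose elements $g$ can be written as $g=\sum_i y_if_i$ with $\deg(y_if_i)\leq D$. Among all representations $g=\sum_j q_jg_j$ with $g_j\in G$, choose one for which $\mu:=\max_j\lm(q_jg_j)$ is minimal. Then $\deg\mu\leq D$. If $\mu>\lm(g)$, the usual proof of Buchberger's criterion yields a representation with smaller $\mu$; it uses \eqref{rep} only for pairs whose least common multiple divides $\mu$. Hence $\mu=\lm(g)$, so $\lm(g)$ is divisible by the leading monomial of an element of $G$. Thus $G$ is a Gr\"obner basis.

The last claim follows because the appended polynomials have distinct leading monomials.
\end{proof}

\end{document}
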